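\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\C{\mathcal{C}}
\def\Q{\mathbb{Q}}
\def\O{\mathcal{O}}
\def\one{\mathbf{1}}

\begin{document}

\title{Strongly regular configurations, triangles and unitals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An infinite family of strongly regular configurations is constructed from
unitals. The number of its members with given parameters grows exponentially
with the order of the unital. This family and the complements of triangles in
projective planes are characterized together by their smallest eigenvalue and
their non-collinearity graph. The embedding question of Abreu, Funk,
Kr\v{c}adinac and Labbate is answered affirmatively for orders $n\ge 25$.
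New existence conditions are proved, and seven open parameter sets are
eliminated, including the two smallest.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{symmetric configuration} $(v_k)$ consists of $v$ points and $v$ lines,
with $k\ge3$ points on each line, $k$ lines through each point, and at most one
line through any two points. Collinearity defines its \emph{point graph} and
concurrence its \emph{line graph}. Following Abreu, Funk, Kr\v{c}adinac and
Labbate~\cite{AFKL}, it is called a \emph{strongly regular $(v_k;\lambda,\mu)$
configuration} if the point graph is a $SRG(v,k(k-1),\lambda,\mu)$. The line
graph is then strongly regular with these parameters as
well~\cite[Theorem 2.3]{AFKL}. The configuration is \emph{proper} if its
incidence matrix is non-singular, and \emph{primitive} if $0<\mu<k(k-1)$.

The classical examples are partial and semipartial geometries. They are
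\emph{$(\alpha,\beta)$-geometries}: the number of points of a line that are
collinear with an outside point takes at most two values. In~\cite{AFKL}, four
configurations with the parameters of the semipartial geometry $LP(4,q)$ are
given for each prime power $q$. That paper contains one infinite proper
primitive family with parameters that no semipartial geometry
has~\cite[Theorem 3.4]{AFKL}:

\begin{theorem}\label{old}
Take a triangle in a projective plane of order $n\ge5$. The points on none of
its sides and the lines through none of its vertices form a strongly regular
configuration with
\begin{equation}\label{tripar}
v=(n-1)^2,\quad k=n-2,\quad \lambda=(n-4)^2+1,\quad \mu=(n-3)(n-4).
\end{equation}
It is not an $(\alpha,\beta)$-geometry.
\end{theorem}

We call these configurations \emph{triangle complements}. It is suggested
in~\cite{AFKL} that every configuration with parameters~\eqref{tripar} embeds
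uniquely in a plane of order $n$, and the computer classifications given there
confirm this for $n\le 7$. In this paper we extend Theorem~\ref{old} to a second
family and prove a converse for both families.

In Section~\ref{sec2} we obtain a sharp bound on $k$ when the point graph has
smallest eigenvalue $1-k$. We also prove two conditions of Bruck--Ryser--Chowla
type, which can be tested without any knowledge of the graph beyond its
parameters.

In Section~\ref{sec3} we construct the second family by deleting a unital from
a projective plane. Its smallest parameters are $(63_6;13,15)$, which appear
in~\cite{AFKL} as a sporadic case.

Section~\ref{sec4} contains the main result, Theorem~\ref{main}: the two
families are precisely the primitive strongly regular configurations with
smallest eigenvalue $1-k$ and a geometric non-collinearity graph, and each member
determines its plane. We deduce that both families contain exponentially many
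configurations with equal parameters. We then answer the embedding question for
$n\ge25$, and for $n\ge15$ under an additional hypothesis. We do not settle it
in general for $8\le n\le 24$.

In Section~\ref{sec5} we decide seven of the $24$ open cases in the table of
feasible parameters from~\cite{AFKL}.

\section{Conditions on the parameters}\label{sec2}

Consider a primitive strongly regular configuration with incidence matrix $N$,
and put $K=k(k-1)$. The point graph has adjacency matrix $A=NN^t-kI$. Its
eigenvalues are $K$, belonging to the all-one vector $\one$, and $r>0>s$, with
multiplicities $f$ and $g$. We use the standard relations~\cite{BvM}
\begin{equation}\label{std}
\begin{gathered}
\mu=K+rs,\qquad \lambda=\mu+r+s,\\
v\mu=(K-r)(K-s),\qquad K+fr+gs=0.
\end{gathered}
\end{equation}
Either $r$ and $s$ are integers, or $v=2K+1$ and $r,s=(-1\pm\sqrt v)/2$.

Since $NN^t$ is positive semidefinite, $s\ge-k$. This is equivalent to the
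inequality of~\cite[Theorem 2.5]{AFKL}, with equality for partial geometries.
Thus $1-k$ is the least integer value of $s$ for a proper configuration.
Triangle complements have $r=2$ and $s=1-k$.

\begin{theorem}\label{bound}
For a primitive strongly regular configuration with $s=1-k$, one of the
following holds:
\begin{enumerate}
\item[(a)] $r=1$ and the parameters are $(10_3;3,4)$;
\item[(b)] $r=2$ and the parameters are~\eqref{tripar} with $n=k+2$;
\item[(c)] $r\ge3$ and $k\le r(r-1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By~\eqref{std}, $r$ is an integer and $\mu=(k-1)(k-r)$, so $k>r$. Furthermore,
\begin{equation}\label{ceq}
v=(k+1)c,\quad v-1-K=(r+1)(c-1),\quad\text{where}\quad c=1+\frac{k(k-2)}{k-r}.
\end{equation}
For $r=1$, integrality of $v$ implies that $k-1$ divides $2$, which gives~(a).
For $r=2$ we get~(b). Let $r\ge3$ and $R=r(r-1)$. The last relation
in~\eqref{std} yields
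$$f=\frac{(k-1)(v-1-k)}{k+r-1}=\frac{(k+1)k(k-1)(k-2)}{(k-r)(k+r-1)}
=\frac{K(K-2)}{K-R}.$$
Hence $K-R$ divides the positive integer $R(R-2)$. It follows that
$k(k-1)\le R(R-1)$, i.e.\ $k\le R$.
\end{proof}

We shall see in Section~\ref{sec3} that the bound in~(c) is attained whenever
$r$ is a prime power.

The other necessary condition in~\cite{AFKL}, derived from~\cite{BHT}, is that
$(k+r)^f(k+s)^g$ is a square. It compares the determinants of two equivalent
quadratic forms. Finer invariants of such forms have long been applied to
partially balanced and quasi-symmetric designs; see Ogawa~\cite{Og} and
Bagchi~\cite{Ba}. These applications involve the discriminant of an eigenspace,
which in general depends on the graph and not only on its parameters. The next
lemma uses the standard theory of lattices over local rings to restrict this
discriminant. Gram determinants refer to the usual form $(x,y)=\sum x_iy_i$.

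\begin{lemma}\label{local}
Consider a proper primitive strongly regular configuration and an eigenvalue
$\theta\in\{r,s\}$ of multiplicity $e$. Let $F$ be a finite extension of $\Q_p$
containing $r$ and $s$, with ring of integers $\O$ and normalized valuation
$\nu$. Suppose that $r-s$ and at least one of $v$, $K-\theta$ are units of $\O$.
Let $d$ be the Gram determinant of a basis of the $\theta$-eigenspace
$V\subseteq F^v$ of $A$. Then:
\begin{enumerate}
\item[(a)] $\nu(d)$ is even;
\item[(b)] if $e$ is even, then $F\bigl(\sqrt{(-1)^{e/2}d}\,\bigr)$ is an
unramified (possibly trivial) extension of $F$;
\item[(c)] if $\nu(k+\theta)$ is odd, then $e$ is even and $(-1)^{e/2}d$ is a
square in $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\{\theta,\theta'\}=\{r,s\}$ and let $J$ be the all-one matrix. The
orthogonal projection onto $V$ is
$$E=\frac{1}{\theta-\theta'}\left(A-\theta'I-\frac{K-\theta'}{v}J\right)
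=\frac{(A-\theta'I)(A-KI)}{(\theta-\theta')(\theta-K)},$$
and it has entries in $\O$. Thus $\Lambda=E\O^v$ is an orthogonal summand of
$\O^v$, and its Gram determinant is a unit. This proves~(a).

Vectors of $V$ have coordinate sum zero. Therefore the quadratic form
$Q(x)=\frac12(x,x)=-\sum_{i<j}x_ix_j$ is integral on $\Lambda$, even for $p=2$.
Suppose that $\nu(Q(x))>0$ for a primitive vector $x\in\Lambda$, and choose
$y\in\Lambda$ with $(x,y)=1$. By Hensel's lemma, $Q(x+ty)=Q(x)+t+t^2Q(y)$
vanishes for some $t$ with $\nu(t)>0$. Then $x$ and $y$ span a hyperbolic plane,
which splits off from $\Lambda$. Repeating this, we write $\Lambda$ as an
orthogonal sum of hyperbolic planes and a lattice $\Lambda_0$ whose reduction
is anisotropic over the residue field. Hence $V_0=F\Lambda_0$ has dimension at
most $2$, and $Q(x)$ is non-zero with even valuation for all $0\ne x\in V_0$.

If $V_0=0$, then $e$ is even and $(-1)^{e/2}d$ is a square. If $\dim V_0=2$,
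then $Q$ is given on $\Lambda_0$ by a form $aX^2+bXY+cY^2$ with irreducible
reduction. Its splitting field is unramified, and $(-1)^{e/2}d$ equals
$b^2-4ac$ up to a square factor. This proves~(b).

The same argument applies to the $\theta$-eigenspace $V'$ of the line graph and
gives an anisotropic part $V_0'$. The map $x\mapsto N^tx$ is a bijection
$V\to V'$ with $Q(N^tx)=(k+\theta)Q(x)$. By Witt's theorem, $(V_0,(k+\theta)Q)$
is isometric to $(V_0',Q)$. If $\nu(k+\theta)$ is odd, then on non-zero vectors
the first form takes values of odd valuation and the second takes values of
even valuation. Hence $V_0=0$, and (c) follows.
\end{proof}

\begin{theorem}\label{brc}
Suppose that a proper primitive strongly regular configuration with integer
eigenvalues exists. Then there are squarefree positive integers $d_r$, $d_s$
such that $vd_rd_s$ is a square and the following holds. If $\theta\in\{r,s\}$
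has multiplicity $e$ and $p$ is a prime not dividing $(r-s)\gcd(v,K-\theta)$,
then $p\nmid d_\theta$. If in addition $p$ has odd exponent in $k+\theta$, then
$e$ is even and $(-1)^{e/2}d_\theta$ is a square modulo~$p$ (modulo~$8$ if
$p=2$).
\end{theorem}

\begin{proof}
Let $d_\theta$ be the squarefree part of the Gram determinant of a rational
basis of the $\theta$-eigenspace. The product $vd_rd_s$ is a square because
$\Q^v$ is the orthogonal sum of $\langle\one\rangle$ and the two eigenspaces.
The rest is Lemma~\ref{local} for $F=\Q_p$.
\end{proof}

This excludes infinitely many parameter sets that are feasible in the sense
of~\cite{AFKL}. For instance, by Dirichlet's theorem there are infinitely many
primes $m=9h+4$ with $h\equiv19\pmod{36}$. Put
$$v=m^2,\quad k=3h+1,\quad \lambda=m+h^2-3h,\quad \mu=h(h-1).$$
Then $K=h(m-1)$, and $h$ parallel classes of $AG(2,m)$ define a strongly regular
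graph with these parameters. We have $r=m-h$, $s=-h>-k$ and
$f\equiv g\equiv2\pmod4$, so both conditions of~\cite{AFKL} hold. However,
$k+s\equiv3\pmod9$ and $d_s\in\{1,m\}$, and $-d_s$ is not a square modulo~$3$.

For irrational eigenvalues the lemma leads to a condition on fourth powers.
Lev and Sonn~\cite{LS} proved a stronger condition in the special case where
the point graph is a Paley graph of prime order and the lines are the translates
of one set. We need no assumption on the graph or on automorphisms.

\begin{theorem}\label{quartic}
Let $\mu=k(k-1)/2$ and suppose that $v=4\mu+1$ is prime. If a strongly regular
$(v_k;\mu-1,\mu)$ configuration exists, then every prime with odd exponent in
$\mu$ is a fourth power modulo $v$.
\end{theorem}

\begin{proof}
Here $f=g=K$ is even, $r-s=\sqrt v$ and $(k+r)(k+s)=\mu$. In particular, the
configuration is proper. Let $F=\Q(\sqrt v)$ and denote conjugation by a bar.
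Take a basis $x_1,\dots,x_f\in F^v$ of the $r$-eigenspace, with Gram determinant
$d$, and put $\delta=(-1)^{f/2}d$. The vectors $\bar x_i$ are a basis of the
$s$-eigenspace. The determinant $D$ of the matrix with columns
$\one,x_1,\dots,x_f,\bar x_1,\dots,\bar x_f$ satisfies $D^2=v\delta\bar\delta$.
It is rational, since conjugation induces an even permutation of the columns.

The norm of $\delta$ is therefore $v$ times a rational square. Hence $\delta$ is
not a square in $F$, and $L=F(\sqrt\delta)$ has an automorphism
$$\sqrt v\mapsto-\sqrt v,\qquad \sqrt\delta\mapsto\frac{D}{\sqrt v\sqrt\delta}.$$
Its square maps $\sqrt\delta$ to $-\sqrt\delta$, so $L/\Q$ is cyclic of
degree~$4$. The only prime ramified in $F$ is $v$, and by Lemma~\ref{local}(b)
the same is true of $L$. By the Kronecker--Weber theorem, $L$ is the quartic
subfield of the $v$-th cyclotomic field. The primes that split completely in
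$L$ are thus the non-zero fourth powers modulo $v$.

Let $p$ have odd exponent in $\mu$. Since $v\equiv1\pmod{4p}$, the prime $p$
splits in $F$. The norm of $k+r$ is $\mu$, so $k+r$ has odd valuation at one of
the two primes above $p$. By Lemma~\ref{local}(c), $\delta$ is a square in the
corresponding completion $\Q_p$. Thus $L$ embeds in $\Q_p$, and $p$ splits
completely in $L$.
\end{proof}

For the known $(13_3;2,3)$ configuration we have $3\equiv2^4\pmod{13}$, as
required. Both theorems are applied to open cases in Section~\ref{sec5}.

\section{A family of configurations from unitals}\label{sec3}

The complement of the point graph will be called the \emph{non-collinearity
graph}. It is \emph{geometric} if it is the point graph of a partial geometry.
We refer to the lines of that geometry as \emph{blocks}, to distinguish them
from the lines of the configuration. Suppose that blocks have $c$ points, each
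point is on $d$ blocks, and each point outside a block is joined to $\alpha$ of
its points. Then the graph has eigenvalues~\cite{BvM}
\begin{equation}\label{pgev}
d(c-1),\qquad c-1-\alpha,\qquad -d.
\end{equation}
We have $1\le\alpha\le d$. If $\alpha=d$, any two blocks meet. If $\alpha=d-1$,
the geometry is a \emph{net} of order $c$: the blocks form $d$ parallel classes
of size $c$, and blocks from different classes meet.

A \emph{unital} in a projective plane of order $q^2$ is a set $U$ of $q^3+1$
points meeting each line in one point (a \emph{tangent}) or in $q+1$ points (a
\emph{secant}). A point of $U$ is on one tangent and $q^2$ secants. Any other
point is on $q+1$ tangents and $q^2-q$ secants~\cite{BE}. The graph defined by
the tangents on the points outside $U$ is well known to be strongly regular; see
e.g.~\cite{IPS}. We have not found the resulting family of strongly regular
configurations in the literature.

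\begin{theorem}\label{unital}
Let $U$ be a unital in a projective plane of order $q^2$, $q\ge3$. The points
outside $U$ and the secants form a proper primitive strongly regular
configuration with $r=q$, $s=1-k$ and
\begin{equation}\label{unipar}
\begin{gathered}
v=q^2(q^2-q+1),\qquad k=q^2-q,\\
\lambda=(k-1)(k-q-1)+q,\qquad \mu=(k-1)(k-q).
\end{gathered}
\end{equation}
It is not an $(\alpha,\beta)$-geometry, and no semipartial geometry has these
parameters.
\end{theorem}

\begin{proof}
We delete $q^3+1$ points and $q^3+1$ tangents, and the remaining points and
lines have degree $q^2-q$. This gives $v$ and $k$. Two remaining points are
non-collinear exactly when they are on a tangent. Any two tangents meet
outside~$U$, so the tangents are the blocks of a partial geometry with $c=q^2$
and $d=\alpha=q+1$. By~\eqref{pgev}, the non-collinearity graph is strongly
regular with restricted eigenvalues $k-2$ and $-q-1$. Its complement has $r=q$
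and $s=1-k$. Now \eqref{std} gives $\lambda$ and $\mu$. Clearly $k+s\ne0$ and
$0<\mu<K$.

Fix a point $P\notin U$, and call the $q+1$ points of $U$ on the tangents
through $P$ its \emph{feet}. A secant that misses $P$ and contains $i$ feet has
$k-q-1+i$ points collinear with $P$. Each foot is on $q^2$ secants, all
missing~$P$. At least one and at most $q$ of them contain another foot, so
$i=1$ and some $i\ge2$ occur. The value $i=0$ occurs too, since the number of
secants missing $P$ is $q^4-q^3+q>(q+1)q^2$. Hence the configuration is not an
$(\alpha,\beta)$-geometry.

A symmetric semipartial geometry satisfies $\lambda+1=(k-1)\alpha$ for an
integer $\alpha$. In~\eqref{unipar}, $\lambda+1\equiv q+1\pmod{k-1}$ and
$0<q+1<k-1$.
\end{proof}

We call these configurations \emph{unital complements}. Hermitian curves provide
them for all prime powers $q\ge3$, and they attain the bound of
Theorem~\ref{bound}(c). The first parameter sets are $(63_6;13,15)$,
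$(208_{12};81,88)$ and $(525_{20};271,285)$.

\section{Embedding in projective planes}\label{sec4}

We now prove the converse of Theorems~\ref{old} and~\ref{unital}. In the
triangle case, the lines and blocks together form a linear space whose embedding
was studied by Ralston~\cite{Ra}. The proof below is independent of that work
and treats both cases at once.

\begin{theorem}\label{main}
For a primitive strongly regular configuration $\C$, the following are
equivalent:
\begin{enumerate}
\item[(a)] $s=1-k$ and the non-collinearity graph is geometric;
\item[(b)] $\C$ is a triangle complement or a unital complement.
\end{enumerate}
In this case the plane has order $k+r$. The plane together with the triangle or
unital is determined by $\C$ up to isomorphism.
\end{theorem}

\begin{proof}
For unital complements, (a) was shown in the proof of Theorem~\ref{unital}. In a
triangle complement, the deleted lines other than the sides form a net with
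three parallel classes. Thus (b) implies~(a).

Assume (a). The non-collinearity graph has degree $v-1-K$ and restricted
eigenvalues $k-2$ and $-r-1$. By~\eqref{pgev}, $d=r+1$, the block size is the
number $c$ from~\eqref{ceq}, and
$$\alpha=c-k+1=\frac{r(k-2)}{k-r}=r+\frac{r(r-2)}{k-r}.$$
This is an integer between $1$ and $r+1$. The value $r=1$ would give $\alpha<1$,
so two cases remain:
\begin{enumerate}
\item[(T)] $r=2$, $\alpha=d-1=2$ and $c=k+1$;
\item[(U)] $r\ge3$, $\alpha=d=r+1$, $k=r^2-r$ and $c=r^2$.
\end{enumerate}
In both cases there are $vd/c=(k+1)d$ blocks.

Let $\bar A=J-I-A$, so that $NN^t=(k-1)I+J-\bar A$. The characteristic vector
$x_B$ of a block $B$ satisfies $\bar Ax_B=(k-2)x_B+\alpha\one$. Therefore
$$NN^tx_B=x_B+(k-1)\one.$$
A line meets $B$ at most once, so $y_B=\one-N^tx_B$ is the characteristic vector
of the set $B^*$ of lines disjoint from $B$. For all blocks $B$, $B'$ we get
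\begin{align}
Ny_B&=\one-x_B,\label{e1}\\
(y_B,y_{B'})&=v-2kc+|B\cap B'|+(k-1)c=|B\cap B'|.\label{e2}
\end{align}
By~\eqref{e1}, the lines in $B^*$ partition the points outside $B$.
By~\eqref{e2}, for distinct blocks the sets $B^*$ and $B'^*$ share one line if
the blocks meet, and no line otherwise. Each line meets $kd$ blocks and thus
belongs to exactly $d$ sets $B^*$.

Extend $\C$ by taking the blocks as new lines and the sets $B^*$ as new points.
The point $B^*$ is incident with its members and with the new line $B$. Two old
points are now on exactly one line, and so are an old point and a new point. Two
new points are on one line if their blocks meet, and on none otherwise. Old
lines have $k+d$ points and new lines have $c+1$ points.

In case (U) any two blocks meet. We obtain a linear space with
$(k+1)(c+d)=r^4+r^2+1$ points and lines of size $r^2+1$, which is a projective
plane of order $r^2=k+r$. The $r^3+1$ new points form a unital whose secants are
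the old lines.

In case (T), put $n=k+2$ and let $\Pi_1,\Pi_2,\Pi_3$ be the parallel classes of
the net. Add three points $X_1,X_2,X_3$, with $X_i$ on all blocks of $\Pi_i$,
and three lines
$$\{B^*\mid B\in\Pi_i\}\cup\{X_j\mid j\ne i\},\qquad i=1,2,3.$$
The point $X_i$ is joined by a unique block to each old point and to each $B^*$
with $B\in\Pi_i$. The three added lines cover every remaining pair exactly once.
There are $(n-1)^2+3(n-1)+3=n^2+n+1$ points, and all lines have size $n+1$. This
is a projective plane in which $\C$ is the complement of the triangle
$X_1X_2X_3$. Hence (a) implies~(b).

For uniqueness, consider any representation of $\C$ as in~(b). The value of $r$
determines whether a triangle or a unital was deleted. The deleted lines
containing points of $\C$ are the blocks of a partial geometry. Each block $B$
carries exactly one deleted point that is not a vertex of the triangle, and each
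such point is on exactly one block. The lines of $\C$ through this point are
those in $B^*$. The plane is therefore the one constructed above, and it
suffices to show that the blocks are the only cliques of size $c$ in the
non-collinearity graph.

In case (U), the partial geometry is the dual of a $2$-$(r^3+1,r+1,1)$ design.
De Boeck~\cite{DB} proved that in such a design with $r\ge3$, any $r^2$ pairwise
intersecting blocks have a common point. This is the required statement. In
case~(T), a clique not contained in a block meets each block in at most
$\alpha=2$ points, so it has at most four points. This settles $n\ge6$. For
$n=5$ the plane is $PG(2,5)$, where all triangles are equivalent.
\end{proof}

\begin{corollary}\label{many}
For every prime power $q\ge3$, there are at least $2^{q-1}/q^{16}$
non-isomorphic strongly regular configurations with parameters~\eqref{unipar}.
The same bound holds for the parameters~\eqref{tripar} with $n=q^2$.
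\end{corollary}

\begin{proof}
A regular spread of $PG(3,q)$ contains $q-1$ disjoint reguli. Replacing any
subset of them by the opposite reguli gives $2^{q-1}$ distinct spreads, which
define Andr\'e planes of order $q^2$. Spreads of $PG(3,q)$ with isomorphic
translation planes are equivalent under $P\Gamma L(4,q)$~\cite{An}, a group of
order less than $q^{16}$. So we have at least $2^{q-1}/q^{16}$ non-isomorphic
planes. Buekenhout~\cite{Bu} proved that the translation plane of any spread of
$PG(3,q)$ contains a unital. By Theorem~\ref{main}, non-isomorphic planes give
non-isomorphic configurations.
\end{proof}

To answer the embedding question, it remains to show that the non-collinearity
graph is geometric. Bruck~\cite{Br} proved that every $SRG(m^2,3(m-1),m,6)$ with
$m>23$ is the point graph of a net. Below this bound we use the lines of the
configuration to find a first block.

\begin{theorem}\label{embed}
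Let $\C$ be a strongly regular configuration with parameters~\eqref{tripar}.
Suppose that
\begin{enumerate}
\item[(a)] $n\ge25$, or
\item[(b)] $n\ge15$ and there is a line $\ell$ such that no point outside $\ell$
is collinear with all points of $\ell$.
\end{enumerate}
Then $\C$ is a triangle complement in a unique projective plane of order~$n$.
\end{theorem}

\begin{proof}
Put $m=n-1$. The non-collinearity graph $\Gamma$ is a $SRG(m^2,3(m-1),m,6)$, and
adjacency will refer to $\Gamma$. By Theorem~\ref{main} we have to show that
$\Gamma$ is geometric. In case~(a) this is Bruck's theorem. Assume~(b), so that
$m\ge14$.

The matrix $M=\bar A+3I$ satisfies $M\one=3m\one$ and $M^2=mM+6J$. Let $x$ be
the characteristic vector of $\ell$ and $\gamma=3\cdot\one-Mx$. Then $\gamma$
vanishes on $\ell$. For $P\notin\ell$, the number of neighbors of $P$ on $\ell$
is $3-\gamma_P$, so $\gamma_P\le2$ by~(b). We compute
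\begin{gather*}
(\gamma,\one)=3m,\qquad M\gamma=m\gamma+6\cdot\one,\\
(\gamma,\gamma)=9m-(M\gamma,x)=3m+6.
\end{gather*}
Hence $\sum\gamma_P(\gamma_P-1)=6$, and the negative entries of $\gamma$ have
sum at least $-3$. If $\gamma_P<0$, the sum of $\gamma$ over $P$ and its
neighbors would be $(m-2)\gamma_P+6\le8-m<-3$. So all entries are non-negative,
and $\gamma_P=2$ for some point $P$.

Let $u$ be the column of $M$ indexed by $P$ and let $z=\gamma-u$. From
$Mu=mu+6\cdot\one$, $(u,u)=3m+6$ and $(u,\gamma)=2m+6$ we obtain
$$\bar Az=(m-3)z,\qquad (z,\one)=0,\qquad (z,z)=2m.$$
Since $z$ is integral, its positive entries have sum at most $m$. The sum of $z$
over a point $X$ and its neighbors is $(m-2)z_X$, so $z_X\le1$. The same applies
to $-z$. Thus $B=\{X\mid z_X=1\}$ has $m$ points, each with at least $m-3$
neighbors in $B$. Two non-adjacent points of $B$ would have at least $m-4>6$
common neighbors. Therefore $B$ is a clique of size $m$.

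Now let $B$ be any $m$-clique, and let $a_X$ be the number of neighbors in $B$
of a point $X\notin B$. Summing over these $m(m-1)$ points gives
$\sum a_X=\sum a_X(a_X-1)=2m(m-1)$. Hence $\sum(a_X-2)^2=0$, and all $a_X$ are
equal to $2$.

Fix $Y\in B$. Its $2m-2$ neighbors outside $B$ induce a graph $H$, which is
regular of degree $m-1$ by the previous paragraph. Non-adjacent vertices have at
most five common neighbors in $H$. Three pairwise non-adjacent vertices would
give $3(m-1)-15\le2m-5$, i.e.\ $m\le13$. So the complement of $H$ is
triangle-free, and it is regular of degree $m-2>\frac25(2m-2)$. A triangle-free
graph whose minimum degree exceeds two fifths of its order is
bipartite~\cite{AES}. By regularity the two parts have equal size, so $H$ is
covered by two disjoint cliques of size $m-1$.

We have shown that if a point is in an $m$-clique, then its neighbors are
partitioned by three $m$-cliques through it. As $\Gamma$ is connected, this
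holds for all points. Two distinct $m$-cliques through an edge would have no
further common point, because $a_X=2$. They would give the ends of the edge
$2(m-2)>m$ common neighbors, so each edge is in a unique $m$-clique. The
$m$-cliques are thus the blocks of a partial geometry with $d=3$ and $\alpha=2$.
\end{proof}

For $n\ge25$, the isomorphism classes of configurations with
parameters~\eqref{tripar} therefore correspond bijectively to those of planes of
order $n$ with a distinguished triangle. For example, the Bruck--Ryser theorem
for $n=30$ shows that there is no $(841_{28};677,702)$ configuration.

Up to finitely many exceptions, a bound on $r$ alone characterizes triangle
complements.

\begin{corollary}
For every $\rho$, all but finitely many primitive strongly regular
configurations with $r\le\rho$ are triangle complements.
\end{corollary}

\begin{proof}
Since $v\le K^2+1$, it is enough to bound $v$ or $k$ for the exceptions. If $r$
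is irrational, then $v=(2r+1)^2$. So fix an integer $r\ge1$ and put $t=-s\le k$.
The non-collinearity graph has smallest eigenvalue $-r-1$. By~\eqref{std}, its
non-adjacent vertices have
$$\bar\mu=v-2K+\lambda=r(r+1)t(t-1)/\mu$$
common neighbors. By the theorem of Sims and Neumaier~\cite{Ne}, all but
finitely many primitive strongly regular graphs with this smallest eigenvalue
have $\bar\mu=(r+1)^2$ or $\bar\mu=r(r+1)$.

In the first case $(r+1)(K-rk)\le(r+1)\mu=rt(t-1)\le rK$, so $k\le r^2+r+1$. In
the second case $K=t(t+r-1)$, i.e.
$$(2t+r-1)^2-(2k-1)^2=r(r-2).$$
This bounds $k$ unless $r=2$ and $t=k-1$. Then the parameters
are~\eqref{tripar}, and Theorem~\ref{embed} applies for $k\ge23$.
\end{proof}

\section{The table of feasible parameters}\label{sec5}

Table~3 of~\cite{AFKL} lists $41$ feasible parameter sets with $v\le200$ and
leaves existence undecided for $24$ of them. Our changes are collected in
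Table~\ref{tab}, with the same numbering.

\begin{table}[ht]
\begin{tabular}{|c c c c l|}
\hline
No. & $(v_k;\lambda,\mu)$ & In~\cite{AFKL} & Now & Reference\\
\hline
6 & $(41_5;9,10)$ & ? & $0$ & Proposition~\ref{p1}\\
11 & $(61_6;14,15)$ & ? & $0$ & Proposition~\ref{p1}\\
12 & $(63_6;13,15)$ & $\ge4$ & $\ge19$ & Proposition~\ref{p4}\\
15 & $(85_6;11,10)$ & ? & $0$ & Proposition~\ref{p2}\\
24 & $(121_6;11,6)$ & ? & $0$ & Proposition~\ref{p2}\\
27 & $(125_9;45,36)$ & ? & $0$ & Proposition~\ref{p2}\\
28 & $(136_6;15,4)$ & ? & $0$ & Proposition~\ref{p3}\\
36 & $(171_{11};73,66)$ & ? & $0$ & Proposition~\ref{p2}\\
\hline
\end{tabular}
\vskip 3mm
\caption{Numbers of non-isomorphic configurations.}\label{tab}
\end{table}

\begin{proposition}\label{p1}
There are no strongly regular configurations with parameters $(41_5;9,10)$ or
$(61_6;14,15)$.
\end{proposition}

\begin{proof}
We have $2^{10}\equiv-1\pmod{41}$ and $3^{15}\equiv-1\pmod{61}$. So $2$ is not a
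fourth power modulo $41$ and $3$ is not a fourth power modulo $61$. Apply
Theorem~\ref{quartic}.
\end{proof}

\begin{proposition}\label{p2}
There are no strongly regular configurations with parameters $(85_6;11,10)$,
$(121_6;11,6)$, $(125_9;45,36)$ or $(171_{11};73,66)$.
\end{proposition}

\begin{proof}
The data needed for Theorem~\ref{brc} are as follows.
$$\begin{array}{c|ccccccc}
v&r&s&f&g&k+r&k+s&\gcd(v,K-r)\\ \hline
85&5&-4&34&50&11&2&5\\
121&8&-3&30&90&14&3&11\\
125&12&-3&20&104&21&6&5\\
171&11&-4&38&132&22&7&9
\end{array}$$
For $v=85$ and $v=171$, the number $d_r$ divides $15$ and $-d_r$ must be a
square modulo $11$. But $3$ and $5$ are squares modulo $11$, while $-1$ is not.
For $v=121$, the number $d_r$ divides $11$, and neither $-1$ nor $-11$ is a
square modulo $7$.

For $v=125$, the number $d_r$ divides $15$ and is a square modulo $7$, so
$d_r\in\{1,15\}$. Since $vd_rd_s$ is a square, $d_s\in\{5,3\}$. On the other
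hand, the theorem with $\theta=s$ and $p=2$ requires $d_s\equiv1\pmod8$.
\end{proof}

The next case follows from the argument used for rook graphs
in~\cite[Theorem 5.2]{AFKL}.

\begin{proposition}\label{p3}
There is no strongly regular $(136_6;15,4)$ configuration.
\end{proposition}

\begin{proof}
The only $SRG(136,30,15,4)$ is the triangular graph on the $2$-subsets of a
$17$-set~\cite{Co}. Every edge and every $6$-clique lies in a unique
$16$-clique, formed by the subsets containing a fixed element. The lines inside
such a clique would form a $2$-$(16,6,1)$ design. It would have eight blocks,
contrary to Fisher's inequality.
\end{proof}

The last result also shows that the assumption of a geometric graph cannot be
dropped from Theorem~\ref{main}.

\begin{proposition}\label{p4}
Up to isomorphism, exactly $18$ strongly regular $(63_6;13,15)$ configurations
have a geometric non-collinearity graph, and at least one does not.
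\end{proposition}

\begin{proof}
Penttila and Royle~\cite{PR} showed that the planes of order $9$ contain $18$
unitals in total, up to collineations. The first claim follows from
Theorem~\ref{main}.

In~\cite[Section 4]{AFKL}, a $(63_6;13,15)$ configuration is obtained from the
split Cayley hexagon of order $2$ by taking the neighborhoods of points as
lines. Two points are non-collinear in this configuration exactly when they are
opposite in the hexagon. In the usual model of the hexagon on the non-zero
vectors of a $6$-dimensional symplectic space over $\mathbb{F}_2$, opposite
means non-orthogonal~\cite[Section 2.4]{VM}. Nine pairwise non-orthogonal
vectors would have Gram matrix $J-I$ of rank $8>6$. So the non-collinearity
graph has no clique of size $c=9$ and is not geometric.
\end{proof}

Seventeen cases with $v\le200$ remain open. The smallest is now $(81_8;37,42)$,
which is~\eqref{tripar} for $n=10$.

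\begin{thebibliography}{99}

\bibitem{AFKL} M.~Abreu, M.~Funk, V.~Kr\v{c}adinac, D.~Labbate, \emph{Strongly
regular configurations}, Des. Codes Cryptogr. \textbf{90} (2022), 1881--1897;
arXiv:2104.04880.

\bibitem{AES} B.~Andr\'asfai, P.~Erd\H{o}s, V.~T.~S\'os, \emph{On the connection
between chromatic number, maximal clique and minimal degree of a graph},
Discrete Math. \textbf{8} (1974), 205--218.

\bibitem{An} J.~Andr\'e, \emph{\"Uber nicht-Desarguessche Ebenen mit transitiver
Translationsgruppe}, Math. Z. \textbf{60} (1954), 156--186.

\bibitem{Ba} B.~Bagchi, \emph{Parametric restrictions on quasi-symmetric
designs}, arXiv:2102.05576.

\bibitem{BE} S.~Barwick, G.~Ebert, \emph{Unitals in projective planes},
Springer, 2008.

\bibitem{BHT} A.~E.~Brouwer, W.~H.~Haemers, V.~D.~Tonchev, \emph{Embedding
partial geometries in Steiner designs}, in: Geometry, combinatorial designs and
related structures, Cambridge University Press, 1997, 33--41.

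\bibitem{BvM} A.~E.~Brouwer, H.~Van Maldeghem, \emph{Strongly regular graphs},
Cambridge University Press, 2022.

\bibitem{Br} R.~H.~Bruck, \emph{Finite nets. II. Uniqueness and imbedding},
Pacific J. Math. \textbf{13} (1963), 421--457.

\bibitem{Bu} F.~Buekenhout, \emph{Existence of unitals in finite translation
planes of order $q^2$ with a kernel of order $q$}, Geom. Dedicata \textbf{5}
(1976), 189--194.

\bibitem{Co} W.~S.~Connor, \emph{The uniqueness of the triangular association
scheme}, Ann. Math. Statist. \textbf{29} (1958), 262--266.

\bibitem{DB} M.~De Boeck, \emph{The largest Erd\H{o}s--Ko--Rado sets in
$2$-$(v,k,1)$ designs}, Des. Codes Cryptogr. \textbf{75} (2015), 465--481.

\bibitem{IPS} F.~Ihringer, F.~Pavese, V.~Smaldore, \emph{Graphs cospectral with
$NU(n+1,q^2)$, $n\ne3$}, arXiv:2012.10651.

\bibitem{LS} V.~F.~Lev, J.~Sonn, \emph{Quadratic residues and difference sets},
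arXiv:1502.06833.

\bibitem{Ne} A.~Neumaier, \emph{Strongly regular graphs with smallest eigenvalue
$-m$}, Arch. Math. \textbf{33} (1979), 392--400.

\bibitem{Og} J.~Ogawa, \emph{A necessary condition for existence of regular and
symmetrical experimental designs of triangular type, with partially balanced
incomplete blocks}, Ann. Math. Statist. \textbf{30} (1959), 1063--1071.

\bibitem{PR} T.~Penttila, G.~F.~Royle, \emph{Sets of type $(m,n)$ in the affine
and projective planes of order nine}, Des. Codes Cryptogr. \textbf{6} (1995),
229--245.

\bibitem{Ra} T.~Ralston, \emph{On the embeddability of the complement of a
complete triangle in a finite projective plane}, Ars Combin. \textbf{11} (1981),
271--274.

\bibitem{VM} H.~Van Maldeghem, \emph{Generalized polygons}, Birkh\"auser, 1998.

\end{thebibliography}

\end{document}
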